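\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Ncl}{N_{\rm cl}}

\begin{document}
\title[Oscillating decaying potentials]{Necessary and sufficient conditions for the eigenvalue asymptotics of Schr\"odinger operators with oscillating decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the negative spectrum of $-\Delta+\eta W$ in $L^2(\re^d)$, $d\ge1$, where $W$ is a symbol of order $-\rho$ and $\eta$ oscillates. Raikov showed, for a special class of $\eta$, that the eigenvalue asymptotics at zero is governed by the effective potential $\eta_0W$ or, if the mean value $\eta_0$ vanishes, by $-\psi_0W^2$. For each of the two laws we find necessary and sufficient conditions on $\eta$, in the whole range of $\rho$ where the growth is power-like. No smoothness, periodicity or ergodicity is assumed. The first law holds for all almost periodic $\eta$. The second holds almost surely for centred Anderson potentials in dimension $d\ge3$, but can fail for smooth limit-periodic $\eta$ with finite $\psi_0$.
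\end{abstract}

\maketitle

{\bf Mathematics Subject Classification:} 35P20, 35J10, 81Q10, 35B27

{\bf Keywords:} Schr\"odinger operators, oscillating potentials, eigenvalue asymptotics, homogenization

\section{Introduction}

Let $N(E;V)$ be the number of eigenvalues of $-\Delta+V$ in $L^2(\re^d)$ lying below $E\le0$. We are concerned with potentials $V=\eta W$, where $\eta$ oscillates and $W$ is a slowly decaying envelope. Put $\jx=(1+|x|^2)^{1/2}$, and let $\cS_{k,\rho}$ be the class of real $W\in C^k(\re^d)$ with $|D^\beta W(x)|\le C\jx^{-\rho-|\beta|}$ for $|\beta|\le k$. Set
$$
\Ncl(E;V):=c_d\int_{\re^d}(V(x)-E)_-^{d/2}\,dx,\qquad c_d:=(2\pi)^{-d}|\{|\xi|<1\}|.
$$
Raikov \cite{R} discovered two asymptotic laws as $E\uparrow0$:
\begin{align}
N(E;\eta W)&=\Ncl(E;\eta_0W)+o\big(|E|^{d(\frac12-\frac1\rho)}\big),&&0<\rho<2,\label{law2}\\
N(E;\eta W)&=\Ncl(E;-\psi_0W^2)+o\big(|E|^{\frac d2(1-\frac1\rho)}\big),&&0<\rho<1.\label{law1}
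\end{align}
He takes $W\in\cS_{2,\rho}$ with $-W\asymp|x|^{-\rho}$, respectively $|W|\asymp|x|^{-\rho}$, at infinity. The factor $\eta$ has to be {\em admissible}: $\eta=\eta_0+\Delta\varphi$, where $\varphi$ is bounded together with its derivatives up to order two. For \eqref{law1} he assumes that $\eta_0=0$ and that $|\nabla\varphi|^2$ is admissible too, with mean value $\psi_0>0$. At the border exponents $\rho=2$ and $\rho=1$ he obtains logarithmic laws of the type found in \cite{KS,HM}.

These hypotheses are restrictive. For $\eta=\sum\eta_ne^{i\xi_n\cdot x}$, admissibility is checked in \cite{R} under the condition $\sum|\eta_n|(1+|\xi_n|^{-2})<\infty$, and it is pointed out there that this condition need not be inherited by $|\nabla\varphi|^2$. Anderson-type potentials are not covered. For those of definite sign, the negative spectrum was shown in \cite{FGKM} to be infinite when $\rho<2$. The closest later work known to us is that of Read \cite{Re}. For the radial potentials $\lambda|x|^{a-2}\sin|x|^a$ he proves the logarithmic law with remainder $O(1)$, and for larger amplitudes he proves that there are infinitely many eigenvalues.

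In this article we determine exactly which $\eta$ satisfy \eqref{law2}, and which satisfy \eqref{law1}, for all $W\in\cS_{1,\rho}$ (Theorems \ref{t1} and \ref{t2}). For \eqref{law2}, the averages of $\eta$ over large cubes must tend to $\eta_0$ in measure. For \eqref{law1}, the normalized Dirichlet energies of $\eta$ in large cubes must tend to $\psi_0$ in measure, and distant cubes where $\eta$ is strong must be rare. We also extend the logarithmic laws (Theorem \ref{t3}), although there our conditions are only proved to be sufficient.

One might expect \eqref{law1} to hold for every almost periodic $\eta$ of mean zero for which $\psi_0=\sum|\eta_n|^2|\xi_n|^{-2}$ is finite. This is false for every $d$ and $\rho$ (Theorem \ref{t5}). The right requirement is the integrability of $\nabla\varphi$ in the mean, with critical exponent $d/\rho$ (Corollary \ref{c4}).

The proofs in \cite{R,Re} use a global ground state substitution. Ours are local and draw on several known ideas: the form norm of Maz'ya and Verbitsky \cite{MV}; counting eigenvalues by means of a critical length scale, as in the work of Otelbaev and Fefferman (see \cite{F,FNR}); the joint study of $V$ and $-V$ \cite{DHKS}; correctors for potentials $\eps^{-1}V(x/\eps)$ \cite{BLP,GL}; and superadditive cube energies \cite{DM}.

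Section \ref{s2} recalls some standard facts, Section \ref{s3} states and discusses the results, and Section \ref{s4} contains the proofs.

\section{Auxiliary Results}\label{s2}

Potentials and trial functions are real, $\|\cdot\|$ is the $L^2$ norm, and $B_R=\{|x|<R\}$. All cubes are translates of dilates of $Q:=(-\frac12,\frac12)^d$. We write $Q_\ell(x):=x+\ell Q$, and $M_\ell f(x)$ for the average of $f$ over $Q_\ell(x)$.

For an open set $\Omega$ and $V\in L^\infty_{\rm loc}$, let $N_\Omega(E;V)$ be the supremum of the dimensions of subspaces of $C_0^\infty(\Omega)$ on which $\int(|\nabla u|^2+(V-E)u^2)$ is negative definite. By Glazman's lemma this is the Dirichlet counting function. For unbounded $V$ we take $N:=N_{\re^d}$ as the definition of $N$. For measurable $G\subset\re^d$ set
$$
I_G(E,\ell;V):=\ell^{-d}\int_GN_{Q_\ell(x)}(E;V)\,dx .
$$

\begin{proposition}
For $\ell>0$ and $\delta\in(0,1/2)$, with $C_0$ depending only on $d$,
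\begin{gather}
I_G(E,\ell;V)\le N_{G+\ell Q}(E;V),\label{lo}\\
N(E;V)\le(1-\delta)^{-d}\,I_{\re^d}\big(E+C_0(\delta\ell)^{-2},\ell;V\big).\label{up}
\end{gather}
\end{proposition}

For \eqref{lo}, use Dirichlet bracketing with cubes centred on $y+\ell\Z^d$. For \eqref{up}, use the IMS localization formula with cubes of side $\ell$ centred on $y+(1-\delta)\ell\Z^d$. In both cases, average over $y$.

\begin{proposition}\label{p2}
{\rm (i)} {\rm (\cite[Proposition 2.1]{R})} If $V\ge-C\jx^{-\rho}$ with $\rho>2$, then $N(0;V)<\infty$.

{\rm (ii)} {\rm (Weyl's law, \cite{BS})} If $V\in L^\infty(Q)$, then $t^{-d}N_Q(0;t^2V)\to c_d\int_QV_-^{d/2}$ as $t\to\infty$.
\end{proposition}

\begin{proposition}\label{p3}
{\rm (cf.\ \cite[Section 1.4]{H})} Let $\varrho:\re^d\to(0,\infty)$ satisfy $|\varrho(x)-\varrho(y)|\le2|x-y|_\infty$. Then there are cubes $Q^i=Q_{\varrho(x_i)/2}(x_i)$ with overlap at most $C(d)$, and functions $\chi_i\in C_0^\infty(Q^i)$, such that $\sum\chi_i^2=1$ and $|\nabla\chi_i|\le C(d)/\varrho(x_i)$.
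\end{proposition}

Here the $x_i$ are the centres of a maximal disjoint family of cubes $Q_{\varrho(x)/20}(x)$.

Finally, for $L\in L^\infty({\mathbb S}^{d-1})$, let $\lambda_1(L)\le\lambda_2(L)\le\dots$ be the eigenvalues of $-\Delta_{{\mathbb S}^{d-1}}+L$. If $d=1$, these are the two numbers $L(\pm1)$. As in \cite{KS,HM}, put
$$
{\mathcal C}_d(L):=\frac1{2\pi}\sum_j\Big(\lambda_j(L)+\frac{(d-2)^2}4\Big)_-^{1/2}.
$$

\section{Main Results}\label{s3}

\begin{theorem}\label{t1}
Let $d\ge1$, $\rho\in(0,2)$, $\eta\in L^\infty(\re^d)$ and $\eta_0\in\re$. Then \eqref{law2} holds for every $W\in\cS_{1,\rho}$ if and only if, for all $K,\eps>0$,
\begin{equation}\label{C0}
\big|\{x\in B_{K\ell^{2/\rho}}:|M_\ell\eta(x)-\eta_0|>\eps\}\big|=o(\ell^{2d/\rho}),\quad\ell\to\infty .
\end{equation}
\end{theorem}

The second law requires two local quantities. For a bounded open set $\Omega$ and $V\in L^\infty(\Omega)$, let $\varphi\in H_0^1(\Omega)$ solve $\Delta\varphi=V$, and put
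$$
\psi(\Omega;V):=\frac1{|\Omega|}\int_\Omega|\nabla\varphi|^2,\qquad
m(\Omega;V):=\sup_{0\ne u\in H^1_0(\Omega)}\frac{|\int Vu^2|}{\|\nabla u\|^2}.
$$
Write $\psi_\ell(x):=\psi(Q_\ell(x);\eta)$, $m_\ell(x):=m(Q_\ell(x);\eta)$, and
\begin{align*}
S(\ell,\eps)&:=\{x:m_\ell(x)>\eps\jx^\rho\},\\
\tilde S(\ell,\eps)&:=\{x:\ell\,\psi_\ell(x)^{1/2}>\eps\jx^\rho\}.
\end{align*}

\begin{theorem}\label{t2}
Let $d\ge1$, $\rho\in(0,1)$, $\eta\in L^\infty_{\rm loc}(\re^d)$ and $\psi_0\ge0$.

{\rm (i)} Relation \eqref{law1} holds for every $W\in\cS_{1,\rho}$ if and only if both
\begin{equation}\label{C1}
\big|\{x\in B_{K\ell^{1/\rho}}:|\psi_\ell(x)-\psi_0|>\eps\}\big|=o(\ell^{d/\rho}),\quad\ell\to\infty,
\end{equation}
for all $K,\eps>0$, and
\begin{equation}\label{C2}
\lim_{K\to\infty}\limsup_{\ell\to\infty}\ell^{-d/\rho}\,\big|S(\ell,\eps)\setminus B_{K\ell^{1/\rho}}\big|=0
\end{equation}
for all $\eps>0$.

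{\rm (ii)} Suppose either that $d=1$, or that $\eta$ is bounded and, for some $C$ and $a$,
\begin{equation}\label{A}
|\tilde S(\ell,\eps)|\le C\eps^{-a}\ell^{d/\rho},\qquad\ell\ge1,\quad0<\eps\le1 .
\end{equation}
Then \eqref{C1} and \eqref{C2} together are equivalent to the single condition
\begin{equation}\label{Hc}
\big|\{x\in\re^d:|\psi_\ell(x)-\psi_0|>\eps\ell^{-2}\jx^{2\rho}\}\big|=o(\ell^{d/\rho})\quad\text{for all }\eps>0 .
\end{equation}
\end{theorem}

{\em Remarks}: (i) Conditions \eqref{A} and \eqref{Hc} involve only the Poisson equation in cubes. Both hold if $\eta$ is bounded and $\psi_\ell\to\psi_0$ uniformly.

(ii) By \eqref{psim} and \eqref{low} below, \eqref{A} is necessary for a bound $N(E;t\eta\jx^{-\rho})\le C|t|^a|E|^{\frac d2(1-\frac1\rho)}$, $|t|\ge1$, $-1\le E<0$. The main term of \eqref{law1} obeys such a bound.

\medskip
We turn to the border exponents.

\begin{theorem}\label{t3}
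Assume one of the following, where $Q'$ runs over all cubes and $R\to\infty$.

{\rm (i)} $\rho=2$, $\eta$ is bounded, and its average over $RQ'$ tends to $\eta_0$. Put $U(w):=\eta_0w$.

{\rm (ii)} $\rho=1$, $\eta\in L^\infty_{\rm loc}$, $\psi(RQ';\eta)\to\psi_0$, and
\begin{equation}\label{K}
\lim_{\tau\downarrow0}\limsup_{|x|\to\infty}|x|^{-1}m_{\tau|x|}(x)=0 .
\end{equation}
Put $U(w):=-\psi_0w^2$.

Let $W\in\cS_{2,\rho}$, and let $s^2U(W(s\omega))\to L(\omega)$ uniformly on ${\mathbb S}^{d-1}$ as $s\to\infty$. Then
$$
\lim_{E\uparrow0}|\ln|E||^{-1}N(E;\eta W)={\mathcal C}_d(L),
$$
and $N(0;\eta W)<\infty$ if $\lambda_1(L)>-(d-2)^2/4$. Moreover, \eqref{K} alone implies $N(0;\eta W)<\infty$ for all $W\in\cS_{1,\rho}$ with $\rho>1$.
\end{theorem}

Let us say that $f$ has {\em mean value} $f_0$ if $\sup_{R\ge1}R^{-d}\int_{B_R}|f|<\infty$ and
$$
\inf_{\ell>0}\limsup_{R\to\infty}R^{-d}\int_{B_R}|M_\ell f-f_0|\,dx=0 .
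$$
Almost periodic functions and admissible functions have mean values. By the ergodic theorems, so does almost every realization of an integrable ergodic field, stationary under $\re^d$ or $\Z^d$.

\begin{corollary}\label{c4}
{\rm (i)} If $\eta\in L^\infty$ has mean value $\eta_0$, then \eqref{C0} holds for all $\rho\in(0,2)$, and the hypotheses on $\eta$ in Theorem \ref{t3}~(i) are satisfied.

{\rm (ii)} Let $\rho\in(0,1]$ and $\eta=\Delta\varphi\in L^\infty_{\rm loc}$. Assume that $\nabla\varphi$ has mean value $0$, that $|\nabla\varphi|^2$ has mean value $\psi_0$, and that
\begin{equation}\label{q}
\sup_{R\ge1}R^{-d}\int_{B_R}|\nabla\varphi|^q\,dx<\infty
\end{equation}
for some $q\ge2$ with $q>d/\rho$. Then the hypotheses on $\eta$ in Theorem \ref{t3}~(ii) are satisfied. If $\rho<1$, then \eqref{C1} and \eqref{C2} hold.
\end{corollary}

{\em Remarks}: (i) The corollary contains the power and logarithmic laws of \cite{R}. It gives \eqref{law2} for every almost periodic $\eta$, and almost surely for every bounded ergodic $\eta$.

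(ii) It gives \eqref{law1} whenever $\eta=\Delta\varphi$ with $\nabla\varphi$ almost periodic. This covers all bounded measurable periodic $\eta$ of mean zero. It also covers all almost periodic $\eta$ of mean zero with $\sum|\eta_n|/|\xi_n|<\infty$, with no condition on the differences $\xi_n-\xi_k$.

(iii) Let $d\ge3$ and $\eta=\sum_{k\in\Z^d}\omega_kf(\cdot-k)$, where $f$ is bounded with compact support and the $\omega_k$ are bounded, centred and i.i.d. Since $F:=\nabla\Delta^{-1}f=O(\jx^{1-d})$, the field $\nabla\varphi=\sum\omega_kF(\cdot-k)$ has all moments by Khintchine's inequality. Hence part (ii) applies almost surely for all $\rho\le1$, with $\psi_0={\mathbb E}(\omega_0^2)\|F\|^2$. If $d\le2$ and $\int f\ne0$, then $\|F\|=\infty$; we do not determine the asymptotics in that case.

(iv) Part (ii) also applies if $\eta=\lambda|x|^{a-1}\sin|x|^a$ for large $|x|$, $a\ge1$, with $\psi_0=\lambda^2/(2a^2)$. For $\rho<1$ this gives the growth rate in a case where \cite{Re} shows infinitude. For $\rho=1$ we do not recover the $O(1)$ remainder of \cite{Re}.

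\medskip
For almost periodic $\eta$ of mean zero, Theorem \ref{t1} gives $N(E;\eta W)=o(|E|^{d(\frac12-\frac1\rho)})$. Our last theorem shows that this cannot be improved even when $\psi_0$ is finite. It also shows that the exponent $d/\rho$ in Corollary \ref{c4} cannot be lowered.

\begin{theorem}\label{t5}
Let $d\ge1$ and $W=\jx^{-\rho}$.

{\rm (i)} Let $\rho\in(0,2)$, and let $0<h(E)\to0$ as $E\uparrow0$. There is a smooth limit-periodic $\eta$ of mean zero, with $\sum|\eta_n|^2|\xi_n|^{-2}<\infty$, such that
$$
\limsup_{E\uparrow0}\frac{N(E;\eta W)}{h(E)\,|E|^{d(\frac12-\frac1\rho)}}=\infty .
$$

{\rm (ii)} Let $\rho\in(0,1]$ and $2\le q<d/\rho$. There is a smooth limit-periodic $\eta$ satisfying all the hypotheses of Corollary \ref{c4}~(ii) except $q>d/\rho$, such that for some $\delta>0$
$$
\limsup_{E\uparrow0}|E|^{\delta+\frac d2(\frac1\rho-1)}N(E;\eta W)=\infty .
$$
\end{theorem}

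\section{Proofs of the Main Results}\label{s4}

{\bf 4.1.} We begin with upper bounds in terms of $m$. The quantity $m(\Omega;V)$ increases with $\Omega$, and polarization gives $|\int Vfg|\le m(\Omega;V)\|\nabla f\|\|\nabla g\|$ on $H_0^1(\Omega)$. Also $\|u\|\le\ell\|\nabla u\|$ on $H_0^1(Q_\ell(x))$. Taking $f=Wu$ and $g=u$, we get
\begin{equation}\label{mult}
m(Q_\ell(x);WV)\le\Big(\sup_{Q_\ell(x)}|W|+\ell\sup_{Q_\ell(x)}|\nabla W|\Big)\,m(Q_\ell(x);V).
\end{equation}
Taking for $f$ the solution of the Poisson equation in $Q_\ell(x)$, and for $g$ a cut-off function equal to $1$ there, we get
\begin{equation}\label{psim}
\ell\,\psi(Q_\ell(x);V)^{1/2}\le Cm(Q_{2\ell}(x);V).
\end{equation}

\begin{lemma}\label{l1}
There is $c_0=c_0(d)>0$ with the following property. For $V\in L^\infty_{\rm loc}$ put $r(x):=\sup\{\ell:m(Q_\ell(x);V)\le c_0\}$. Then, for $\ell\ge1/\kappa>0$,
$$
N_{Q_\ell(x)}(-\kappa^2;V)\le C(d)\int_{Q_{3\ell}(x)\cap\{r<1/\kappa\}}r(y)^{-d}\,dy .
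$$
\end{lemma}

\begin{proof}
By the monotonicity of $m$, Proposition \ref{p3} applies to $\varrho=\min\{r,1/\kappa\}$. Put $\varrho_i=\varrho(x_i)$. For $u\in C_0^\infty(Q_\ell(x))$,
$$
\Big|\int Vu^2\Big|\le c_0\sum_i\|\nabla(\chi_iu)\|^2\le Cc_0\Big(\|\nabla u\|^2+\sum_i\varrho_i^{-2}\int_{Q^i}u^2\Big).
$$
Impose $\int_{Q^i}u=0$ for those $Q^i$ which meet $Q_\ell(x)$ and have $\varrho_i\le1/(2\kappa)$. By Poincar\'e's inequality, the right-hand side is then at most $\|\nabla u\|^2+\kappa^2\|u\|^2$, provided $c_0$ is small. Each of these cubes lies in $Q_{3\ell}(x)\cap\{r<1/\kappa\}$ and satisfies $\int_{Q^i}r^{-d}\ge3^{-d}$. The bounded overlap now gives the required bound on the number of constraints.
\end{proof}

We prove Theorems \ref{t1} and \ref{t2}~(i) together, using the following notation.
\begin{itemize}
\item For Theorem \ref{t1}: $\alpha=2$, $g_0=\eta_0$, $U(w)=\eta_0w$, and $\cG(Q';v)$ is the average of $v$ over $Q'$.
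\item For Theorem \ref{t2}: $\alpha=1$, $g_0=\psi_0$, $U(w)=-\psi_0w^2$, and $\cG(Q';v)=\psi(Q';v)$.
\end{itemize}
Put $p:=\alpha d/\rho>d$. Both laws then read
\begin{equation}\label{law}
N(-\kappa^2;\eta W)=\Ncl(-\kappa^2;U(W))+o(\kappa^{d-p}),\quad\kappa\downarrow0,
\end{equation}
and \eqref{C0}, \eqref{C1} read
\begin{equation}\label{C}
\big|\{x\in B_{K\ell^{\alpha/\rho}}:|\cG(Q_\ell(x);\eta)-g_0|>\eps\}\big|=o(\ell^p).
\end{equation}
We shall also use the condition
\begin{equation}\label{B}
|S(\ell,\eps)|=O(\ell^p),\quad\ell\to\infty,\quad\text{for every }\eps>0 .
\end{equation}
It follows from \eqref{C2} if $\alpha=1$. If $\alpha=2$, then $m_\ell\le\ell^2\|\eta\|_\infty$, so that $S(\ell,\eps)\subset B_{K\ell^{2/\rho}}$ for some $K=K(\eps)$. In that case \eqref{B} and the analogue of \eqref{C2} are automatic.

Assume \eqref{B}. The sets $S(\ell,\eps)$ increase with $\ell$. They are bounded, because $x\in S(\ell,\eps)$ implies $Q_\ell(x)\subset S(2\ell,\eps')$ with $\eps'=\eps'(\eps,\ell)>0$. Since $\eta$ is locally bounded, they are empty for small $\ell$. Hence $|S(\ell,\eps)|\le C_\eps\ell^p$ for {\em all} $\ell>0$.

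Let $W\in\cS_{1,\rho}$, and let $r$ correspond to $V=\eta W$. By \eqref{mult}, there is $\eps_W>0$ such that
\begin{equation}\label{incl}
\{r<\ell\}\subset S(\ell,\eps_W)\cup\{\jx<\sqrt d\,\ell\}.
\end{equation}
Thus $|\{r<\ell\}|\le C\ell^p$ for all $\ell>0$.

\begin{lemma}\label{l2}
Assume \eqref{B} and let $W\in\cS_{1,\rho}$. There is $C$ such that, for all $\ell\ge1/\kappa$ and all measurable $G$,
$$
I_G(-\kappa^2,\ell;\eta W)\le C\min\big\{|G|,\ |(G+3\ell Q)\cap\{r<1/\kappa\}|\big\}^{1-d/p}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l1} and Fubini's theorem, $I_G\le C\int fr^{-d}$, where $f(y)=\ell^{-d}|G\cap Q_{3\ell}(y)|\,{\bf 1}_{\{r<1/\kappa\}}(y)$. We have $f\le3^d$, and $\int f$ is at most $3^d$ times the above minimum. For any $s>0$,
$$
\int fr^{-d}\le s^{-d}\int f+3^d\int_{r<s}r^{-d}\le s^{-d}\int f+Cs^{p-d}.
$$
Choose $s^p=\int f$.
\end{proof}

{\bf 4.2.} Next we describe the limits of oscillating potentials on a fixed bounded open set $\Omega$. For $k\in{\mathbb N}$, let $\Gamma_k(\Omega;v)$ be the least $\Gamma\ge0$ such that
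$$
\Big|\int vu^2\Big|\le k^{-1}\|\nabla u\|^2+\Gamma\|u\|^2,\qquad u\in H_0^1(\Omega).
$$
We call a sequence $(v_n)$ {\em tame} in $\Omega$ if $\sup_n\Gamma_k(\Omega;v_n)<\infty$ for each $k$. The IMS formula shows that
\begin{equation}\label{ims}
\max_ym(Q_\tau(y);v)\le1/k\quad\Longrightarrow\quad\Gamma_k(\Omega;v)\le C\tau^{-2},
\end{equation}
where $y$ runs over the points of $\frac\tau2\Z^d$ for which $Q_\tau(y)$ meets $\Omega$.

Let $Q^*$ be a cube, let $v_n\in L^\infty(Q^*)$, and let $\varphi_n\in H_0^1(Q^*)$ solve $\Delta\varphi_n=v_n$. We write $v_n\to(v,\mu)$ in $Q^*$ if $\varphi_n\rightharpoonup\varphi$ in $H^1_0(Q^*)$, $v=\Delta\varphi$, and $|\nabla(\varphi_n-\varphi)|^2dx\to\mu$ vaguely in $Q^*$. If $\psi(Q^*;v_n)$ is bounded, then a subsequence converges in this sense. If $v_n\to v$ weakly-$*$ in $L^\infty$, then $(v_n)$ is tame and $v_n\to(v,0)$.

\begin{lemma}\label{l3}
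Let $v_n\to(v,\mu)$ in $Q^*$, and let $(v_n)$ be tame in $\Omega\subset Q^*$. Let $w_n\to w$ in $C^1(\overline\Omega)$ and $V_0\in L^\infty(\Omega)$. Then
$$
\fq[u]:=\|\nabla u\|^2+\int V_0u^2+\langle v,wu^2\rangle-\int w^2u^2\,d\mu,\qquad u\in C_0^\infty(\Omega),
$$
extends to a closed semibounded form on $H_0^1(\Omega)$. For each $j$, the $j$-th Dirichlet eigenvalue of $-\Delta+V_0+w_nv_n$ in $\Omega$ tends to the $j$-th eigenvalue of $\fq$.
\end{lemma}

\begin{proof}
By polarization, $(w_nv_n)$ is tame. Hence the forms $\fq_n$ of our operators are uniformly bounded on $H_0^1(\Omega)$, and $\fq_n[u]\ge\frac12\|\nabla u\|^2-C\|u\|^2$.

Put $\theta_n=\varphi_n-\varphi$. Let $u\in C_0^\infty(\Omega)$ and $f_n\rightharpoonup0$ in $H_0^1(\Omega)$, so that $\|f_n\|\to0$. Tameness gives $\int w_nv_nf_n^2\to0$. Also $\int w_nv_nu^2\to\langle v,wu^2\rangle$, and
$$
\int w_nv_nuf_n=-\int\nabla\varphi_n\cdot\nabla(w_nuf_n)=-\int wu\nabla\theta_n\cdot\nabla f_n+o(1).
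$$
Completing the square, we obtain
\begin{equation}\label{sq}
\fq_n[u+f_n]=\fq[u]+\|\nabla f_n-wu\nabla\theta_n\|^2+o(1).
\end{equation}
The choice $f_n=0$ gives $\fq[u]\le C\|u\|^2_{H^1}$. The choice $f_n=wu\theta_n$ gives $\fq_n[u+wu\theta_n]\to\fq[u]$, and therefore $\fq[u]\ge\frac12\|\nabla u\|^2-C\|u\|^2$. This proves the first claim. Since $u\mapsto u+wu\theta_n$ is linear, the min-max principle also shows that the upper limit of the $j$-th eigenvalue of $\fq_n$ is at most the $j$-th eigenvalue of $\fq$.

Now let $u_n\rightharpoonup u$ in $H^1_0(\Omega)$. Approximating $u$ by functions from $C_0^\infty(\Omega)$ and using the uniform boundedness of $\fq_n$, we deduce from \eqref{sq} that $\liminf\fq_n[u_n]\ge\fq[u]$. Along a subsequence, the first $j$ eigenfunctions of $\fq_n$ converge weakly in $H_0^1$ and strongly in $L^2$. Applying the last inequality to their linear combinations gives the opposite estimate for the eigenvalues.
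\end{proof}

\begin{lemma}\label{l4}
{\rm (i)} If $\psi(Q';v_n)\to\psi_0$ for $Q'=Q^*$ and for all its dyadic subcubes $Q'$, then $v_n\to(0,\psi_0\,dx)$ in $Q^*$.

{\rm (ii)} Let $v_n=\Delta\phi_n$, where $\nabla\phi_n\rightharpoonup0$ in $L^2(Q^*)$ and $|\nabla\phi_n|^2\to\psi_0$ vaguely. Then $\psi(Q';v_n)\to\psi_0$ for every cube $Q'\Subset Q^*$.
\end{lemma}

\begin{proof}
(i) Let $\varphi_n^j$ be the orthogonal projection of $\varphi_n$ onto $\bigoplus H_0^1(Q')$, the sum being over the cubes of generation $j$. It solves the Dirichlet problem in each $Q'$, and
$$
\|\nabla(\varphi_n-\varphi_n^j)\|^2=|Q^*|\psi(Q^*;v_n)-\sum|Q'|\psi(Q';v_n)\to0 .
$$
Hence $\int_{Q'}|\nabla\varphi_n|^2\to\psi_0|Q'|$ and, by Poincar\'e's inequality, $\limsup\|\varphi_n\|\le C2^{-j}$. Since $j$ is arbitrary, the claim follows.

(ii) We have
$$
|Q'|\psi(Q';v_n)=\sup_{f\in H_0^1(Q')}\int(2\nabla\phi_n\cdot\nabla f-|\nabla f|^2)\le\int_{Q'}|\nabla\phi_n|^2\to\psi_0|Q'|.
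$$
After subtracting constants, $\phi_n\to0$ in $L^2(Q^*)$. The choice $f=\zeta\phi_n$ with $\zeta\in C_0^\infty(Q')$ shows that the lower limit is at least $\psi_0\int(2\zeta-\zeta^2)$. Let $\zeta\uparrow1$.
\end{proof}

Thus, for both values of $\alpha$, if $\cG(Q';v_n)\to g_0$ for all dyadic $Q'\subset Q^*$ (and $v_n$ is bounded in $L^\infty$ when $\alpha=2$), the limit operator in Lemma \ref{l3} is $-\Delta+V_0+U(w)$.

\medskip
{\bf 4.3.} Here we prove sufficiency in Theorems \ref{t1} and \ref{t2}~(i). Put
$$
v_{\ell,x}(y):=\ell^{2-\alpha}\eta(x+\ell y),\qquad w_{\ell,x}(y):=\ell^\alpha W(x+\ell y).
$$
By scaling,
\begin{gather*}
N_{Q_\ell(x)}(E;\eta W)=N_Q(\ell^2E;w_{\ell,x}v_{\ell,x}),\\
\cG(Q_\tau(y);v_{\ell,x})=\cG(Q_{\tau\ell}(x+\ell y);\eta),\\
m(Q_\tau(y);v_{\ell,x})=\ell^{-\alpha}m_{\tau\ell}(x+\ell y).
\end{gather*}
Assume \eqref{B}, and let $\ell\ge1$, $\tau\le1$, $|x|<K\ell^{\alpha/\rho}$. If the hypothesis in \eqref{ims} fails for $v_{\ell,x}$ and $\Omega=2Q$, then one of $O(\tau^{-d})$ points $x+\ell y$ lies in $S(\tau\ell,\eps)$, where $\eps=\eps(K,k)$. Therefore
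\begin{equation}\label{tight}
\big|\{x\in B_{K\ell^{\alpha/\rho}}:\Gamma_k(2Q;v_{\ell,x})>C\tau^{-2}\}\big|\le C_{K,k}\,\tau^{p-d}\ell^p .
\end{equation}
Since $p>d$, the factor $\tau^{p-d}$ can be made arbitrarily small.

\begin{lemma}\label{l5}
Assume \eqref{C} and \eqref{B}. Let $W\in\cS_{1,\rho}$, $K>1$, and $D_\kappa:=\{K^{-1}<\kappa^{\alpha/\rho}|x|<K\}$. If $\sigma_T\to1$ as $T\to\infty$, then
$$
\lim_{T\to\infty}\limsup_{\kappa\downarrow0}\kappa^{p-d}\Big|I_{D_\kappa}(-\sigma_T\kappa^2,T/\kappa;\eta W)-c_d\int_{D_\kappa}(U(W)+\kappa^2)_-^{d/2}\Big|=0 .
$$
\end{lemma}

\begin{proof}
Fix a large $T$. Put $\ell=T/\kappa$ and $\lambda(x)=-\ell^2(U(W(x))+\sigma_T\kappa^2)$. Call $x\in D_\kappa$ good if
$$
N_Q(\lambda(x)-1;0)\le N_{Q_\ell(x)}(-\sigma_T\kappa^2;\eta W)\le N_Q(\lambda(x)+1;0).
$$
We claim that the bad points have measure $o(\ell^p)$. Suppose instead that their measure is at least $2\gamma\ell_n^p$, $\gamma>0$, along a sequence $\ell_n\to\infty$. For each $k$, remove the set in \eqref{tight}, with $\tau=\tau_k$ so small that its measure is at most $2^{-k}\gamma\ell_n^p$. By \eqref{C}, for each dyadic $Q'\subset Q$ the quantity $\cG(Q';v_{\ell_n,x})$ tends to $g_0$ in normalized measure on $D_\kappa$. A diagonal argument therefore yields bad points $x_n$ such that $v_n=v_{\ell_n,x_n}$ is tame in $Q$ and $\cG(Q';v_n)\to g_0$ for all dyadic $Q'$.

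The functions $w_{\ell_n,x_n}$ are bounded on $Q$, with gradients $O(\ell_n^{1-\alpha/\rho})$. So a subsequence tends in $C^1$ to a constant $w$. By Subsection 4.2, the eigenvalues of the rescaled operators tend to those of $-\Delta+U(w)$. Since $\lambda(x_n)\to-U(w)-\sigma_TT^2$, the points $x_n$ are eventually good, which is a contradiction.

The bad points contribute $o(\kappa^{d-p})$ to $I_{D_\kappa}$ by Lemma \ref{l2}. They contribute $o(\kappa^{d-p})$ to the classical integral because $U(W)/\kappa^2$ is bounded on $D_\kappa$. For the good points, use that $T^{-d}N_Q(T^2s;0)\to c_ds_+^{d/2}$ locally uniformly in $s$.
\end{proof}

For large $K$, the complement of $D_\kappa$ contributes at most $CK^{-d(1-d/p)}\kappa^{d-p}$ to $\Ncl(-\kappa^2;U(W))$. Hence \eqref{lo} and Lemma \ref{l5} with $\sigma_T=1$ give, under \eqref{C} and \eqref{B},
\begin{equation}\label{ball}
\liminf_{K\to\infty}\liminf_{\kappa\downarrow0}\kappa^{p-d}\Big(N_{B_{2K\kappa^{-\alpha/\rho}}}(-\kappa^2;\eta W)-\Ncl(-\kappa^2;U(W))\Big)\ge0 .
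\end{equation}
This is the lower bound in \eqref{law}.

For the upper bound, apply \eqref{up} with $\ell=T/\kappa$ and $\delta=T^{-1/2}$, and Lemma \ref{l5} with $\sigma_T=1-C_0/T$. By Lemma \ref{l2} and \eqref{incl}, for small $\kappa$ the complement of $D_\kappa$ contributes at most
$$
C\big(K^{-d}\kappa^{-p}\big)^{1-d/p}+C\big|S(2/\kappa,\eps_W)\setminus B_{K\kappa^{-\alpha/\rho}/2}\big|^{1-d/p},
$$
where $C$ does not depend on $T$ or $K$. Let $\kappa\downarrow0$, then $T\to\infty$, then $K\to\infty$. By \eqref{C2}, or its automatic analogue for $\alpha=2$, we obtain \eqref{law}.

\medskip
{\bf 4.4.} Now we prove necessity. Assume \eqref{law} for all $W\in\cS_{1,\rho}$.

{\em Step 1: proof of \eqref{B}.} Let $W_\eps=C_1\eps^{-1}\jx^{-\rho}$ with a large $C_1$. Apply \eqref{mult} to the multiplier $1/W_\eps$. If $x\in S(\ell,\eps)$ and $\jx\ge\sqrt d\,\ell$, we find that $m(Q_\ell(x);\eta W_\eps)>2$. Then one of the operators $-\Delta\pm\eta W_\eps$ has a Dirichlet eigenvalue in $Q_\ell(x)$ below $-\ell^{-2}$. By \eqref{lo},
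\begin{equation}\label{low}
\ell^{-d}|S(\ell,\eps)\cap G|\le\sum_\pm N_{G+\ell Q}(-\ell^{-2};\pm\eta W_\eps),\qquad G\subset\{\jx\ge\sqrt d\,\ell\}.
\end{equation}
Together with \eqref{law}, this gives \eqref{B}.

{\em Step 2: proof of \eqref{C}.} The idea is that the absence of eigenvalues below the classical threshold bounds every local limit of the effective potential from one side, and the total count then forces equality.

If $\alpha=2$, we may change the sign of $\eta$, so we assume $g_0\ge0$. Suppose that \eqref{C} fails. Then there are $\eps>0$, a closed shell $D=\{K^{-1}\le|X|\le K\}$ and $\ell_n\to\infty$ such that, with $R_n:=\ell_n^{\alpha/\rho}$,
\begin{equation}\label{fail}
\big|\{X\in D:|\cG(Q_{\ell_n/2}(R_nX);\eta)-g_0|\ge\eps\}\big|\ge\eps .
\end{equation}
Thin out the sequence so that $R_{n+1}\ge2nR_n$ and $S(\ell_n,1/n)\subset B_{R_{n+1}/n}$. For $\chi\in C_0^\infty(\re^d\setminus\{0\})$, the function $W^\chi:=\sum_n\ell_n^{-\alpha}\chi(\cdot/R_n)$ belongs to $\cS_{1,\rho}$. At the energy $-\sigma\ell_n^{-2}$, $\sigma>0$, the later terms of this sum do not contribute to $\Ncl$, and the earlier ones contribute $O(\ell_{n-1}^{p-d})$. So \eqref{law} gives
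\begin{equation}\label{loc}
\lim_{n\to\infty}\ell_n^{d-p}N(-\sigma\ell_n^{-2};\eta W^\chi)=c_d\int(U(\chi)+\sigma)_-^{d/2}\,dX .
\end{equation}
Fix $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $D$. Fix a closed shell $D'\not\ni0$ whose interior contains ${\rm supp}\,\chi$. Let $X_n$ be uniformly distributed in $D'$, and put
$$
v_n:=v_{\ell_n,R_nX_n},\qquad Y_n:=\cG(\tfrac12Q;v_n).
$$
We draw two consequences from \eqref{loc}.

(a) Apply \eqref{loc} to $t\tilde\chi$, where $t\in{\mathbb Q}$, $0\le\tilde\chi\le1$, and $\tilde\chi=1$ near $D'$. If $\sigma>U(t)_-$, the right-hand side vanishes, and \eqref{lo} gives ${\mathbb E}\,N_Q(-\sigma;tv_n)\to0$. Let $E_1(tv_n)$ be the lowest Dirichlet eigenvalue of $-\Delta+tv_n$ in $Q$. Then
$$
e_{n,t}:=\big(E_1(tv_n)+U(t)_-\big)_-\to0\quad\text{in probability.}
$$

(b) Suppose that $g_0>0$. For a large integer $t$, put $a_t=t$ if $\alpha=1$ and $a_t=-t^2$ if $\alpha=2$. Then $U(a_ts)=-g_0t^2s^{2/\alpha}$ for $s\ge0$. Put $w_n(y)=\chi(X_n+\ell_ny/R_n)$ and
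$$
\nu_{n,t}:=N_Q(-g_0t^2/2+C_0t;\,a_tw_nv_n).
$$
Apply \eqref{up} to $\eta W^{a_t\chi}$, with $\ell=\ell_n$, $\delta=t^{-1/2}$ and $E=-g_0t^2/(2\ell_n^2)$. For large $n$, the cubes centred outside $R_nD'$ miss the $n$-th term of $W^{a_t\chi}$. Those meeting earlier terms have centres in a set of measure $o(\ell_n^p)$, and contribute $o(\ell_n^{p-d})$ by Lemma \ref{l2}. Those meeting later terms contribute nothing, by Lemma \ref{l1}, \eqref{incl} and the choice of $R_{n+1}$. Hence \eqref{loc} gives
\begin{equation}\label{mean}
\liminf_{n\to\infty}{\mathbb E}\,\nu_{n,t}\ge(1-t^{-1/2})^d\,t^d\,{\mathbb E}\,J(X_1),
\end{equation}
where $J(X):=c_dg_0^{d/2}(\chi(X)^{2/\alpha}-\frac12)_+^{d/2}$. By Lemma \ref{l2},
$$
{\mathbb E}\big(\nu_{n,t}{\bf 1}_{\{X_n\in G\}}\big)\le C_t|G|^{1-d/p},
$$
so $(\nu_{n,t})_n$ is uniformly integrable.

Consider the countably many random variables $X_n$, $Y_n$, $\Gamma_k(2Q;v_n)$, $e_{n,t}$ and (if $g_0>0$) $\nu_{n,t}$. Each is a Borel function of $X_n$. Each is tight in $n$, by \eqref{tight}, \eqref{psim}, (a) and (b). By the theorems of Prokhorov and Skorokhod \cite{Bi}, we can pass to a subsequence and realize the $X_n$ on one probability space so that all these variables converge almost surely. Denote the limits of $X_n$, $Y_n$, $\nu_{n,t}$ by $X$, $Y$, $\nu_t$. By \eqref{fail},
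\begin{equation}\label{pos}
{\mathbb P}\big(X\in D,\ |Y-g_0|\ge\eps\big)>0 .
\end{equation}

Fix a point of the probability space at which convergence holds. Then $(v_n)$ is tame in $2Q$. By \eqref{psim}, $v_n\to(v,\mu)$ in $Q$ along a further subsequence. Lemma \ref{l3} and (a) give, for all rational and hence all real $t$,
\begin{equation}\label{qt}
\fq_t[u]:=\|\nabla u\|^2+t\langle v,u^2\rangle-t^2\int u^2d\mu\ge-U(t)_-\|u\|^2,\quad u\in C_0^\infty(Q).
\end{equation}
If $\alpha=2$, then $\mu=0$ and $g:=v\in L^\infty$. Letting $t\to\pm\infty$, we find that $0\le g\le g_0$. If $\alpha=1$, then \eqref{qt} says that a quadratic polynomial in $t$ is non-negative. Hence $\mu=g\,dx$ with $0\le g\le g_0$, and
\begin{equation}\label{disc}
\langle v,u^2\rangle^2\le4\|\nabla u\|^2\int(g_0-g)u^2 .
\end{equation}
In both cases, {\em if $g=g_0$ almost everywhere, then $Y=g_0$}. For $\alpha=2$ this is clear. For $\alpha=1$, \eqref{disc} gives $v=0$, and Lemma \ref{l4}~(ii) applies. In particular, if $g_0=0$, we already have a contradiction with \eqref{pos}.

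Let $g_0>0$ and $s:=\chi(X)$. Since $w_n\to s$ in $C^1$, Lemma \ref{l3} shows that $\nu_t$ is at most the number of eigenvalues of $\fq_{a_ts}$ not exceeding $-g_0t^2/2+C_0t$. We have $\fq_{a_ts}[u]\ge\frac12\|\nabla u\|^2-3g_0t^2\|u\|^2$, so that $\nu_t\le Ct^d$ with a non-random $C$. We claim that
\begin{equation}\label{weyl}
F:=\limsup_{t\to\infty}t^{-d}\nu_t\le c_d\int_Q\big(s^{2/\alpha}g-g_0/2\big)_+^{d/2}\,dy\le J(X).
\end{equation}
For $\alpha=2$ this is Proposition \ref{p2}~(ii). For $\alpha=1$ it follows from the same proposition, once we show that the term containing $v$ is negligible in the following sense. For each $\gamma>0$,
\begin{equation}\label{negl}
t|\langle v,u^2\rangle|\le\gamma\|u\|_t^2,\qquad\|u\|_t^2:=\|\nabla u\|^2+t^2\|u\|^2,
\end{equation}
on a subspace of $H_0^1(Q)$ of codimension $o(t^d)$.

To prove this, let ${\mathcal B}_t$ be the operator of the form $t\langle v,u^2\rangle$ in the Hilbert space $(H^1_0(Q),\|\cdot\|_t)$. Let $u_j$ be the $L^2$-normalized Dirichlet eigenfunctions of $-\Delta$ in $Q$ (products of sines), with eigenvalues $E_j$. Let $\Pi$ be the projection onto the span of those with $E_j\le\Lambda^2t^2$, where $\Lambda=4g_0^{1/2}/\gamma$. By \eqref{disc},
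$$
\|(1-\Pi){\mathcal B}_t(1-\Pi)\|\le2g_0^{1/2}/\Lambda=\gamma/2 .
$$
If $E_j\le\Lambda^2t^2$, then $\|u_jf\|_t\le C_\Lambda\|f\|_t$ for all $f$, and $\|u_j\|_t\ge t$. Hence $\|{\mathcal B}_tu_j\|_t\le C_\Lambda\beta_t\|u_j\|_t$, where $\beta_t$ is the dual norm of $v$:
$$
\beta_t^2=\sum_j\frac{\langle v,u_j\rangle^2}{E_j+t^2}.
$$
Since $v\in H^{-1}(Q)$, we have $\beta_t\to0$ as $t\to\infty$. The rank of $\Pi$ is $O(t^d)$, so the squared Hilbert--Schmidt norm of ${\mathcal B}_t\Pi$ is $o(t^d)$. Therefore ${\mathcal B}_t-(1-\Pi){\mathcal B}_t(1-\Pi)$ has $o(t^d)$ eigenvalues of modulus greater than $\gamma/2$. This proves \eqref{negl}, and hence \eqref{weyl}.

By \eqref{mean}, uniform integrability and Fatou's lemma, ${\mathbb E}F\ge{\mathbb E}J(X)$. So both inequalities in \eqref{weyl} are almost surely equalities. On the event $\{X\in D\}$ we have $s=1$, and equality forces $g=g_0$ almost everywhere. Thus $Y=g_0$ on this event, contrary to \eqref{pos}.

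{\em Step 3: proof of \eqref{C2} for $\alpha=1$.} By Steps 1 and 2, \eqref{ball} holds. The counting function on $\re^d$ is at least the sum of those for a ball and for its exterior. Hence \eqref{law} gives
$$
\lim_{K\to\infty}\limsup_{\ell\to\infty}\ell^{d-p}N_{\{|x|>2K\ell^{1/\rho}\}}(-\ell^{-2};\pm\eta W_\eps)=0 .
$$
Now apply \eqref{low} with $G=\{|x|\ge3K\ell^{1/\rho}\}$. This completes the proofs of Theorems \ref{t1} and \ref{t2}~(i).

\medskip
{\bf 4.5.} We prove Theorem \ref{t2}~(ii); here $p=d/\rho$. Denote by $(\ref{C2}')$ the condition \eqref{C2} with $\tilde S$ in place of $S$. Split $\re^d$ at the radii $K^{-1}\ell^{1/\rho}$ and $K\ell^{1/\rho}$. The inner ball has measure $CK^{-d}\ell^p$. In the shell, $\ell^{-2}\jx^{2\rho}$ is bounded above and below. Outside, it is at least $K^{2\rho}$, which dominates $\psi_0$ for large $K$. This shows that \eqref{Hc} is equivalent to \eqref{C1} together with $(\ref{C2}')$.

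By \eqref{psim}, \eqref{C2} implies $(\ref{C2}')$. If $d=1$, the converse follows from $m_\ell\le2\ell\psi_\ell^{1/2}$, which is obtained by integrating by parts and using $\|u\|_\infty\le\ell^{1/2}\|u'\|$. In general we use the following estimate.

\begin{lemma}\label{l6}
With $\ell_j=2^{-j}\ell$ and $Z_j=2^{-j}\Z^d\cap4Q$,
$$
m_\ell(x)\le C(d)\sum_{j\ge0}\ell_j\max_{z\in Z_j}\psi_{2\ell_j}(x+\ell z)^{1/2}.
$$
\end{lemma}

\begin{proof}
By scaling, we may take $\ell=1$ and $x=0$. Let $u\in C_0^\infty(Q)$. Let $u_j$ be its convolution with a standard mollifier supported in $2^{-j}Q$, and put $u_{-1}=0$. Then
$$
u^2=\sum_{j\ge0}f_jg_j,\qquad f_j:=u_j-u_{j-1},\quad g_j:=2u-u_j-u_{j-1},
$$
and all terms are supported in $2Q$. Put $h=2^{-j}$, and take a partition of unity $\zeta_z\in C_0^\infty(Q_{2h}(z))$, $z\in h\Z^d$, with $|\nabla\zeta_z|\le C/h$. Put $e_z=\|\nabla u\|_{L^2(Q_{4h}(z))}$ if $j\ge1$, and $e_z=\|\nabla u\|$ if $j=0$. By Poincar\'e's inequality, on $Q_{2h}(z)$ we have
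$$
|f_j|+h|\nabla f_j|\le Ch^{1-d/2}e_z,\qquad\|g_j\|+h\|\nabla g_j\|\le Che_z .
$$
Therefore
$$
\Big|\int\eta\,\zeta_zf_jg_j\Big|\le(2h)^{d/2}\psi_{2h}(z)^{1/2}\|\nabla(\zeta_zf_jg_j)\|\le Ch\,\psi_{2h}(z)^{1/2}e_z^2 .
$$
Sum over $z\in Z_j$, using $\sum_ze_z^2\le C\|\nabla u\|^2$, and then over $j$.
\end{proof}

Assume \eqref{A} and $(\ref{C2}')$. Since $\eta$ is bounded, $\psi_\ell\le C\ell^2$, so \eqref{A} extends to $\ell<1$ after increasing $a$. Let $\ell$ be large, $K\ge1$, and $x\in S(\ell,\eps)\setminus B_{K\ell^{1/\rho}}$. By Lemma \ref{l6}, $x+\ell z\in\tilde S(2\ell_j,c\eps(1+j)^{-2})$ for some $j$ and some $z\in Z_j$. Hence
$$
\ell^{-p}|S(\ell,\eps)\setminus B_{K\ell^{1/\rho}}|\le C\sum_j2^{jd}\ell^{-p}\big|\tilde S(2\ell_j,c\eps(1+j)^{-2})\setminus B_{K\ell^{1/\rho}/2}\big| .
$$
By \eqref{A}, the $j$-th term is at most $C_\eps(1+j)^{2a}2^{-j(p-d)}$. By $(\ref{C2}')$, it vanishes in the iterated limit. This gives \eqref{C2}.

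\medskip
{\bf 4.6.} We prove Theorem \ref{t3}, so that $\rho=\alpha$. Let $\Omega_T=\{1<|y|<e^T\}$, and let $\nu_T(\delta)$ be the number of negative Dirichlet eigenvalues of $-\Delta+(L-\delta)|y|^{-2}$ in $\Omega_T$. Separating variables, we find
$$
\nu_T(\delta)=\#\Big\{(j,k):k\ge1,\ \lambda_j(L)+\frac{(d-2)^2}4+\frac{\pi^2k^2}{T^2}<\delta\Big\}.
$$
Hence $\nu_T(\delta)/T\to2{\mathcal C}_d(L-\delta)$ as $T\to\infty$.

Let $R_n\to\infty$. The sequence $v_{R_n,0}$ is tame in $\Omega_T$; for $\alpha=1$ this follows from \eqref{K} and \eqref{ims}. Moreover, $\cG(Q';v_{R_n,0})\to g_0$ for every cube $Q'$. Since $W\in\cS_{2,\rho}$, a subsequence of $w_{R_n,0}$ converges in $C^1(\overline\Omega_T)$ to some $w$, and $U(w)=L|y|^{-2}$. Thus Subsection 4.2 gives, for $\delta>0$ and $R\ge R_0(T,\delta)$,
\begin{gather*}
N_{R\Omega_T}(0;\eta W+\delta|x|^{-2})\ge\nu_T(-\delta),\\
N_{R\Omega_T}(0;\eta W-\delta|x|^{-2})\le\nu_T(2\delta).
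\end{gather*}
By tameness, the operator in the second line is bounded below by $-C_TR^{-2}$.

The region $\{R_0<|x|<\delta^{1/2}/\kappa\}$, where $\kappa^2<\delta|x|^{-2}$, contains $T^{-1}|\ln\kappa|+O(1)$ disjoint shells $R\Omega_T$. Therefore
$$
N(-\kappa^2;\eta W)\ge\nu_T(-\delta)\,T^{-1}|\ln\kappa|-O(1).
$$
For the upper bound, cover $\re^d$ by a ball and the shells $R_0e^{k(T-\sqrt T)}\Omega_T$, $k\ge0$. With a subordinate partition of unity depending on $\ln|x|$, the IMS error is at most $CT^{-1}|x|^{-2}$, which is less than $\delta|x|^{-2}$ for large $T$. The ball contributes $O(1)$, and shells with $R^2\kappa^2>C_T$ contribute nothing. Therefore
$$
N(-\kappa^2;\eta W)\le\nu_T(2\delta)\,(T-\sqrt T)^{-1}|\ln\kappa|+O(1).
$$
Letting $\kappa\downarrow0$, $T\to\infty$ and $\delta\downarrow0$, we obtain the logarithmic law. If $\lambda_1(L)>-(d-2)^2/4$, then $\nu_T(2\delta)=0$ for small $\delta$, and the upper bound is $O(1)$.

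Finally, let $\rho>1$. By \eqref{K} and \eqref{ims}, $m(R\Omega_1;\eta)=O(R)$. As in \eqref{mult}, it follows that $m(R\Omega_1;\eta W)=O(R^{1-\rho})$. A partition of unity subordinate to a large ball and to such shells gives
$$
\int\eta Wu^2\ge-\tfrac12\|\nabla u\|^2-C\int\jx^{-1-\rho}u^2 ,
$$
and Proposition \ref{p2}~(i) applies.

\medskip
{\bf 4.7.} We prove Corollary \ref{c4}. Let $f$ have mean value $0$, let $\zeta\in C_0^\infty(\re^d)$, and put $\Theta_\ell(x)=\int f(x+\ell y)\zeta(y)\,dy$. Comparing $f$ with $M_{\ell_0}f$, we get for $\ell\ge\ell_0$
$$
|\Theta_\ell|\le CM_{C\ell}|M_{\ell_0}f|+C\ell_0\ell^{-1}M_{C\ell}|f| .
$$
Hence, as $\ell\to\infty$,
\begin{equation}\label{theta}
\Theta_\ell(0)\to0,\qquad\sup_{R\ge\ell}R^{-d}\int_{B_R}|\Theta_\ell|\to0 .
\end{equation}
For part (i), take $f=\eta-\eta_0$, and approximate indicator functions of cubes by $\zeta$ in $L^1$.

For part (ii), take $f=\nabla\varphi$ and $f=|\nabla\varphi|^2-\psi_0$. The first relation in \eqref{theta} and Lemma \ref{l4}~(ii) give $\psi(RQ';\eta)\to\psi_0$. Suppose that \eqref{C1} fails along a sequence $\ell_n$. By the second relation, we can choose $x_n$ in the exceptional sets so that $\Theta_{\ell_n}(x_n)\to0$ for both choices of $f$ and for all $\zeta$ in a countable dense family. Lemma \ref{l4}~(ii), applied to $\phi_n(y)=\ell_n^{-1}\varphi(x_n+\ell_ny)$, gives $\psi_{\ell_n}(x_n)\to\psi_0$. This is a contradiction.

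Next, $\int\eta u^2=-2\int u\nabla\varphi\cdot\nabla u$. Since $q>d$ and $q\ge2$, the H\"older and Sobolev inequalities give
$$
m_\ell(x)\le C\ell\,\big(M_\ell|\nabla\varphi|^q(x)\big)^{1/q}.
$$
By \eqref{q}, $m_{\tau|x|}(x)\le C\tau^{1-d/q}|x|$ for $\tau\le1\le|x|$, which is \eqref{K}. For $R\ge\ell\ge1$, Chebyshev's inequality gives
$$
|S(\ell,\eps)\cap(B_{2R}\setminus B_R)|\le C\eps^{-q}\ell^qR^{d-\rho q}.
$$
If $\rho<1$, the sum of these bounds over $R=2^kK\ell^{1/\rho}$, $k\ge0$, is $C\eps^{-q}K^{d-\rho q}\ell^{d/\rho}$. Since $q>d/\rho$, this proves \eqref{C2}.

\medskip
{\bf 4.8.} It remains to prove Theorem \ref{t5}. Fix non-zero $\phi,u\in C_0^\infty(Q)$ with $\Delta\phi<0$ on ${\rm supp}\,u$. Put $\theta=0$ in case (i) and $\theta=q/d$ in case (ii); in both cases $1+\theta<2/\rho$. We choose inductively numbers $\ell_j\ge1$ and periods $P_j$, and set
$$
s_j=\ell_j^{1+\theta},\qquad R_j=\Big(\frac{\ell_j^2}{j2^j}\Big)^{1/\rho},\qquad A_j=s_j\Z^d\cap\{R_j<|z|<2R_j\}.
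$$
Take $\ell_j$ so large that $R_j\ge10\max\{R_{j-1},\sqrt d\,s_j\}$; further lower bounds on $\ell_j$ appear below. Let $\varphi_j$ be the $P_j\Z^d$-periodization of
$$
2^{-j}\ell_j^2\sum_{z\in A_j}\phi\big((x-z)/\ell_j\big).
$$
Here $P_j\ge10R_j$ is a multiple of $P_{j-1}$, so large that the mean of $|\nabla\varphi_j|^2$ is at most $4^{-j}$.

Since $\varphi_j=0$ on $B_{R_j/2}$, the sum $\varphi=\sum\varphi_j$ is locally finite. The series $\eta:=\Delta\varphi=\sum\Delta\varphi_j$ converges uniformly with all derivatives. So $\eta$ is smooth and limit-periodic, with mean zero. By Parseval's identity and Minkowski's inequality, $\sum|\eta_n|^2|\xi_n|^{-2}\le1$.

In case (ii),
$$
\sup_RR^{-d}\int_{B_R}|\nabla\varphi_j|^q\le C2^{-jq}\ell_j^q(\ell_j/s_j)^d=C2^{-jq}.
$$
Hence \eqref{q} holds, and $\nabla\varphi$ is a limit of periodic gradients in the corresponding norm. It follows that $\nabla\varphi$ has mean value $0$ and that $|\nabla\varphi|^2$ has a mean value.

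For $z\in A_j$ put $u_z=u((\cdot-z)/\ell_j)$. These functions have disjoint supports, on which $\varphi_i=0$ for $i>j$. We have $\|\nabla u_z\|^2+\ell_j^{-2}\|u_z\|^2\le C\ell_j^{d-2}$, whereas
$$
\int W\Delta\varphi_j\,u_z^2\le-c\,2^{-j}R_j^{-\rho}\ell_j^d=-cj\ell_j^{d-2}.
$$
Integration by parts shows that the terms with $i<j$ contribute at most
$$
Cj2^j\ell_j^{d-3}\sum_{i<j}\|\nabla\varphi_i\|_\infty ,
$$
which is less than $\ell_j^{d-2}$ if $\ell_j$ is large. Thus, for all large $j$,
$$
N(-\ell_j^{-2};\eta W)\ge\#A_j\ge c\,(j2^j)^{-d/\rho}\,\ell_j^{2d/\rho-d-\theta d}.
$$
If $\ell_j$ grows fast enough, this proves (i), and it proves (ii) for any fixed $0<\delta<(d/\rho-q)/2$. \qed

\end{document}
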